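\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\setenumerate[1]{label=\textbf{\itshape\roman*)}}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\LARGE\bf Suffix Tries on Arbitrary Infinite Combs}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip
{\small
\noindent{\bf Abstract}

\medskip
C\'enac, Chauvin, Paccaut and Pouyanne showed, by one-sided bounds on two examples, that the height and the saturation level of a suffix trie need not be logarithmic when the source is an infinite comb. We determine both parameters for every stationary comb that does not produce a periodic word, with no mixing or regularity assumption. The time at which the trie reaches depth $k$ and the time at which it fills depth $k$ are given by explicit formulas, up to random factors that are tight in $(0,\infty)$. For the two original examples we obtain limit laws. The height of the logarithmic comb, divided by $n^{1/4}$, converges to a Fr\'echet distribution. The saturation level of the factorial comb is almost surely eventually one of two explicit consecutive integers.

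\medskip
\noindent{\it MSC 2020}: 60C05, 60K05, 60G70, 68P05.

\smallskip
\noindent{\it Keywords}: suffix trie, variable length Markov chain, renewal process, longest repeat, cover time.
}

\section{Introduction}

A \emph{trie} stores a set of words in a tree, two words following the same branch for as long as they agree. When the words are the first $n$ suffixes of a single infinite word, one obtains the \emph{suffix trie} $\cT_n$, a basic structure in text indexing and data compression. Its \emph{height} $H_n$ is the length of the longest word seen twice. Its \emph{saturation level} $\ell_n$ is the largest $k$ such that all words of length $k$ have been seen twice.

For sources that mix well and whose word probabilities decay exponentially, both parameters are logarithmic. This is due to Pittel \cite{Pit} for tries of independent words, and to Devroye, Szpankowski and Rais \cite{DSR} and Szpankowski \cite{Szp} for suffix tries. Limit laws for long repeats go back to Zubkov and Mikhailov \cite{ZM} and Karlin and Ost \cite{KO}. The law $H_n\sim 2\log n/h_2$, where $h_2$ is the R\'enyi entropy of order two, holds for Gibbs measures \cite{CGR,Zh1}, and Shaabanian \cite{Sha} has recently extended it to exponentially $\phi$-mixing sources; see \cite{BLR} for two independent sequences. The time needed to see all words was studied by M\'ori \cite{Mori} for uniform letters, and cover times of mixing dynamical systems in \cite{JT,Zh2}. For general stationary sources, repeats can be much longer (Shields \cite{Shi}). D\k{e}bowski \cite{Deb} gives entropy bounds on the growth exponent of the logarithm of the repetition time.

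C\'enac, Chauvin, Paccaut and Pouyanne \cite{CCPP} found non-logarithmic behaviour in a simple family of Variable Length Markov Chains (VLMC), the \emph{infinite combs}. For their ``logarithmic comb'' they proved that $H_n/n^{1/4-\delta}\to\infty$ in probability for all $\delta>0$, and almost surely for $\delta>1/36$. For their ``factorial comb'' they proved that $\ell_n=O(\log n/\log\log n)$ almost surely. Each bound comes from following one branch of the tree. We know of no matching bound in the literature, and of no result that covers all combs.

Our aim is to treat the whole family. A comb is a binary renewal source, described by the tail $(c_j)$ of the distance between consecutive $1$'s. We assume only that this distance is integrable and not constant.
\begin{itemize}
\item The trie reaches depth $k$ at a time of order $\lambda_k^{-1/2}$. Here $\lambda_k$ is the probability that two independent copies of the source, aligned on a letter $1$, agree on $k$ letters around it, the agreement being counted leftwards only up to the preceding $1$ (Theorem~\ref{thH}).
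\item If all words are possible, the trie fills depth $k$ at a time of order $\max_i\log(1+i)/p_{k,i}$. Here $p_{k,1}\le p_{k,2}\le\cdots$ are, up to a constant, the probabilities of the words of length $k$, with a correction for $0^k$. This locates $\ell_n$ up to a tight additive error (Theorem~\ref{thS}).
\item For the logarithmic comb, $\PP(H_n\le xn^{1/4})\to\exp(-\frac{18}{19}x^{-4})$. A limit law and an almost sure integral test hold whenever $c_k^2$ is a subexponential tail (Theorem~\ref{thLog}).
\item For the factorial comb, the filling time of depth $k$ has a Gamma limit law, and $\ell_n$ is almost surely eventually confined to two values (Theorem~\ref{thFact}).
\end{itemize}
The two examples show that the tight factors are really random. For a general comb we do not identify their laws.

These scales are those of the birthday and coupon collector problems with unequal probabilities (see \cite{FGT}), once clusters of occurrences have been discounted. The discount matters: for the logarithmic comb, the usual criterion $n^2\sum_{|w|=k}\pi(w)^2\approx1$ predicts the exponent $1/3$ instead of $1/4$. We use Pittel's duality between depths and waiting times, as \cite{CCPP} does, and the first and second moment methods, as the works on matching cited above do. Mixing estimates are replaced by an inequality for overlapping matches (Lemma~\ref{key}) that holds for every comb.

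Section~\ref{secSource} recalls the model. Section~\ref{secMatch} proves the matching and covering estimates. In Section~\ref{secTrie} the theorems on suffix tries are stated and then proved.

\section{Infinite combs as renewal sources}\label{secSource}

An infinite comb \cite{CCPP0,CCPP} is given by a sequence $1=c_0\ge c_1\ge\cdots\ge0$. When the past ends with $10^j$, the next letter is $0$ with probability $c_{j+1}/c_j$ and $1$ otherwise. We assume that
\[
\mu:=\sum_{j\ge0}c_j<\infty,
\]
which is the condition for a stationary regime ($\mu$ is denoted by $S(1)$ in \cite{CCPP}). Put $\rho_j=c_{j-1}-c_j$ and $B(j)=0^{j-1}1$ for $j\ge1$. For a list $v=(v_1,\dots,v_m)$, possibly empty, put $B(v)=B(v_1)\cdots B(v_m)$. The chain forgets its past at every $1$, so the stationary source produces the word
\[
U=B(D)\,B(\xi_1)\,B(\xi_2)\cdots,
\]
where $D,\xi_1,\xi_2,\dots$ are independent, $\PP(D=j)=c_{j-1}/\mu$ and $\PP(\xi_i=j)=\rho_j$. We call the $\xi_i$ the \emph{gaps}. They satisfy $\PP(\xi_i>j)=c_j$ and $\EE\xi_i=\mu$. The $1$'s of $U$ are at the positions $s_i=D+\xi_1+\dots+\xi_i$, $i\ge0$, and $s_i/i\to\mu$ almost surely. The probability $\pi(w)$ that $U$ begins with $w$ satisfies
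\begin{equation}\label{pi}
\mu\,\pi\big(0^a1B(v)0^b\big)=c_a\,\rho_{v_1}\cdots\rho_{v_m}\,c_b,\qquad \mu\,\pi(0^k)=\sum_{j\ge k}c_j .
\end{equation}

Throughout the paper we assume that
\[
\theta:=\max_j\rho_j<1 ,
\]
since otherwise $U$ is periodic and the trie becomes infinite. The letter $C$ denotes positive constants that depend only on the comb and may change from line to line.

\subsubsection*{Example 1: the logarithmic comb}
Here $c_j=1/\big(j(j+1)(j+2)(j+3)\big)$ for $j\ge1$, and $\mu=19/18$.

\subsubsection*{Example 2: the factorial comb}
Here $c_j=1/(j+1)!$, so that $\rho_j=j/(j+1)!$ and $\mu=e-1$.

\section{Matching and covering properties of infinite combs}\label{secMatch}

In this section time is counted in gaps rather than in letters.

\subsection{Notations and generating functions}

Add an independent gap $\xi_0$, which is not part of $U$. Write $\xi=(\xi_0,\xi_1,\dots)$ and $\xi^{(i)}=(\xi_i,\xi_{i+1},\dots)$, and let $\xi',\xi''$ be independent copies of $\xi$. For a sequence $x=(x_0,x_1,\dots)$ of positive integers, put $W(x)=B(x_1)B(x_2)\cdots$. We write $W,W',W''$ for the words attached to $\xi,\xi',\xi''$. With $\lcp$ the length of the longest common prefix, define
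\[
\Lambda(x,x')=\min(x_0,x_0')+\lcp\big(W(x),W(x')\big).
\]
This is the length of the common factor of $B(x_0)W(x)$ and $B(x'_0)W(x')$ around their first $1$. If $\tau=\min\{r\ge1:x_r\ne x_r'\}$ is finite, then
\begin{equation}\label{Lam}
\Lambda(x,x')+1=\sum_{r=0}^{\tau}\min(x_r,x_r').
\end{equation}
Whether $\Lambda(x,x')\ge k$ depends only on the first $k$ terms of $x$ and $x'$.

The variable $\min(\xi_0,\xi_0')$ has the law $g_a=c_{a-1}^2-c_a^2=\rho_a(c_{a-1}+c_a)$, $a\ge1$. For $j,k\in\ZZ$ set
\begin{equation}\label{lambda}
Z_j=\PP\big(\lcp(W,W')\ge j\big),\qquad
\lambda_k=\PP\big(\Lambda(\xi,\xi')\ge k\big)=\sum_{a\ge1}g_aZ_{k-a}.
\end{equation}
Thus $Z_j=1$ for $j\le0$. For $j\ge0$ we have $Z_j=\sum_{|w|=j}q(w)^2$, where $q(w)$ is the probability that $W$ begins with $w$. Since $q(B(v)0^b)=\rho_{v_1}\cdots\rho_{v_m}c_b$, the sequence $(\lambda_k)$ is explicit through
\begin{equation}\label{GF}
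\sum_{j\ge0}Z_jx^j=\frac{\sum_{j\ge0}c_j^2x^j}{1-\sum_{j\ge1}\rho_j^2x^j}.
\end{equation}

\begin{Lem}\label{elem}
The following properties hold.
\begin{enumerate}
\item $\lambda_k\ge c_{a-1}^2Z_{k-a}$ for all $a\ge1$. In particular $\lambda_k\ge Z_k$ and $\lambda_k\ge c_k^2$ for $k\ge0$.
\item $\lambda_{k+1}\ge\theta^2\lambda_k$ for all $k\in\ZZ$.
\item $k^2\lambda_k\to0$ as $k\to\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
For the first point, keep the terms of index at least $a$ in \eqref{lambda} and use that $Z$ is nonincreasing. For the second, choose $l$ with $\rho_l=\theta$. Then $Z_{j+1}\ge Z_{j+l}\ge\theta^2Z_j$ for $j\ge0$, and $Z_{j+1}=1$ for $j<0$.

For the third, note that $\EE\min(\xi_r,\xi_r')^2\le\EE\xi_r\xi_r'=\mu^2$. For $r\ge1$ the event $\{\tau\ge r\}$ is independent of $(\xi_r,\xi_r')$ and has probability at most $\theta^{r-1}$. By \eqref{Lam} and Minkowski's inequality, $\Lambda(\xi,\xi')$ is square-integrable.
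\end{proof}

\subsection{Matching}

The next lemma handles all overlaps between matches.

\begin{Lem}\label{key}
Let $d\ge1$ and $y=(\xi_1,\dots,\xi_{d-1})$. Let $z(y)$ be an infinite word that is a deterministic function of $y$. Then for all $j\in\ZZ$,
\[
\PP\big(\lcp(B(y)z(y),W')\ge j\big)\le Z_j+\theta^{(d-1)/2}\sqrt{Z_j}.
\]
\end{Lem}

\begin{proof}
We may assume $j\ge1$. Let $\omega(v)$ be the prefix of length $j$ of $B(v)z(v)$. The probability to be bounded is $\sum_v\PP(y=v)\,q(\omega(v))$.

If $|B(y)|>j$, then $\omega(y)$ is the prefix of length $j$ of $W$. These terms therefore contribute at most $Z_j$.

On the set $\{v:|B(v)|\le j\}$ the map $\omega$ is injective, because $v$ can be read from the positions of the first $d-1$ letters $1$ of $\omega(v)$. By the Cauchy--Schwarz inequality these terms contribute at most
\[
\Big(\sum_v\PP(y=v)^2\Big)^{1/2}\Big(\sum_{|w|=j}q(w)^2\Big)^{1/2}\le\theta^{(d-1)/2}\sqrt{Z_j}.\qedhere
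\]
\end{proof}

We shall apply the lemma with $j=k-\eta$, where $\eta$ has law $g$ and is independent of $(y,W')$. By \eqref{lambda} and Jensen's inequality, the average of the bound over $\eta$ is at most
\begin{equation}\label{avg}
\lambda_k+\theta^{(d-1)/2}\sqrt{\lambda_k}.
\end{equation}

Define the longest match and the longest gap by
\[
G_N=\max_{1\le i<j\le N}\Lambda\big(\xi^{(i)},\xi^{(j)}\big)\quad(G_1=0),\qquad M_N=\max_{1\le i\le N}\xi_i .
\]

\begin{Prop}\label{match}
For all $N,k\ge1$,
\begin{align}
\PP(G_N\ge k)&\le N^2\lambda_k+\frac{N\sqrt{\lambda_k}}{1-\sqrt\theta},\label{up}\\
\PP(G_N<k)&\le3\exp\big(-N\sqrt{\lambda_k}/C\big).\label{low}
\end{align}
\end{Prop}

\begin{proof}[Proof of \eqref{up}]
Fix $i<j=i+d$ and condition on $\xi_i$ and $\xi_j$. Put $y=(\xi_{i+1},\dots,\xi_{j-1})$, $u=B(y)B(\xi_j)$ and $V=W(\xi^{(j)})$. Then $W(\xi^{(i)})=uV$, and $V$ is a copy of $W$ independent of $y$. Comparing letters from left to right shows that $\lcp(uV,V)=\lcp(u^\infty,V)$. Since $u^\infty=B(y)z(y)$ with $z(y)=B(\xi_j)u^\infty$, Lemma~\ref{key} applies. Hence $\PP(\Lambda(\xi^{(i)},\xi^{(j)})\ge k)$ is at most \eqref{avg}. Summing over $i$ and $d$ gives \eqref{up}.
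\end{proof}

\begin{proof}[Proof of \eqref{low}]
Write $\lambda=\lambda_k$ and $f(x)=\PP(\Lambda(\xi,x)\ge k)$, so that $\EE f(\xi')=\lambda$.

\medskip\noindent\emph{Step 1.} We claim that for all $d\ge0$,
\begin{equation}\label{ff}
\EE\big[f(\xi')f(\xi'^{(d)})\big]\le\lambda^2+4\theta^{(d-1)/2}\lambda^{3/2}.
\end{equation}
Let $d\ge1$. Given $\xi'^{(d)}$, the word $W'$ is $B(\xi_1',\dots,\xi'_{d-1})$ followed by a fixed word. By Lemma~\ref{key}, with the roles of $\xi$ and $\xi'$ exchanged, $\EE[f(\xi')\mid\xi'^{(d)}]$ is at most \eqref{avg}. This gives \eqref{ff}.

For $d=0$ we must bound $\PP(\Lambda(\xi,\xi')\ge k,\ \Lambda(\xi'',\xi')\ge k)$. Put $\alpha=\min(\xi_0,\xi_0')$ and $\beta=\min(\xi_0'',\xi_0')$. By symmetry we may restrict to $\alpha\le\beta$ at the cost of a factor~$2$. Every word $w$ of length $j$ has $q(w)\le\sqrt{Z_j}$. So, given $\xi_0,\xi_0',\xi_0''$, the probability of the two matches is at most
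\[
Z_{k-\alpha}\sqrt{Z_{k-\beta}}\le Z_{k-\alpha}\,\frac{\sqrt\lambda}{c_{\beta-1}},
\]
by Lemma~\ref{elem}. The event $\{\alpha=a\le\beta\}$ is contained in the union of $\{\xi_0=a,\ \beta\ge a\}$ and $\{\xi_0>a,\ \xi_0'=a,\ \xi_0''\ge a\}$. Using $g_b\le2\rho_bc_{b-1}$, we get, whenever $c_{a-1}>0$,
\[
\EE\Big[\frac{\ind_{\{\alpha=a\le\beta\}}}{c_{\beta-1}}\Big]\le\rho_a\sum_{b\ge a}2\rho_b+c_a\rho_a=\rho_a(2c_{a-1}+c_a)\le2g_a .
\]
Therefore $\EE f(\xi')^2\le4\sqrt\lambda\sum_ag_aZ_{k-a}=4\lambda^{3/2}$, and \eqref{ff} is proved.

\medskip\noindent\emph{Step 2.} Let $A_{ij}=\{\Lambda(\xi^{(i)},\xi'^{(j)})\ge k\}$, an event of probability $\lambda$. For $(i,j)\ne(i',j')$, let $d$ be the larger and $d'$ the smaller of $|i-i'|$ and $|j-j'|$. We claim that
\begin{equation}\label{pair}
\PP(A_{ij}\cap A_{i'j'})\le\lambda^2+4\theta^{(d'-1)/2}\lambda^{3/2}+\theta^{d-1}\lambda .
\end{equation}
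By symmetry, assume $i'=i+d$. Let $E$ be the event that $\xi_{i+r}=\xi'_{j+r}$ for $1\le r\le d-1$. Given $\xi'$ and $\xi^{(i')}$, which determine $A_{i'j'}$, the event $E$ has probability at most $\theta^{d-1}$. So $\PP(E\cap A_{i'j'})\le\theta^{d-1}\lambda$.

By \eqref{Lam}, the event $A_{ij}\setminus E$ is determined by $\xi'$ and $\xi_i,\dots,\xi_{i'-1}$. Given $\xi'$, it is thus independent of $A_{i'j'}$, and
\[
\PP\big((A_{ij}\setminus E)\cap A_{i'j'}\big)\le\EE\big[f(\xi'^{(j)})f(\xi'^{(j')})\big].
\]
Now \eqref{ff} gives \eqref{pair}.

\medskip\noindent\emph{Step 3.} Let $X=\sum_{1\le i,j\le Q}\ind_{A_{ij}}$ and $u=Q\sqrt\lambda$, so that $\EE X=u^2$. For a given $(i,j)$, at most $4Q$ pairs $(i',j')$ have a given value of $d'$, and at most $8d$ have a given value of $d$. Hence \eqref{pair} gives $\Var X\le C(u^3+u^2)$, and $\PP(X=0)\le C(u^{-1}+u^{-2})$. We can therefore choose $Q\le C/\sqrt\lambda$ such that $\PP(X=0)\le1/e$.

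The event $\{X>0\}$ involves at most $Q+k$ gaps of each of the two sequences, and $k\le C/\sqrt\lambda$ by Lemma~\ref{elem}. Cut $\xi_1,\dots,\xi_N$ into stretches of $2(Q+k)\le C/\sqrt\lambda$ gaps, and let the two halves of each stretch play the roles of $\xi$ and $\xi'$. The stretches are independent, so $\PP(G_N<k)\le\exp(-\lfloor N\sqrt\lambda/C\rfloor)$.
\end{proof}

\subsection{Covering}\label{ssCover}

In this subsection we assume that $\rho_j>0$ for all $j\ge1$. Let $w$ be a word of length $k\ge1$. For $i\ge1$, we say that $w$ \emph{occurs at index $i$} if the following event holds:
\[
O_i(w)=\begin{cases}
\{\xi_i>a,\ (\xi_{i+1},\dots,\xi_{i+m})=v,\ \xi_{i+m+1}>b\}&\text{if }w=0^a1B(v)0^b,\\
\{\xi_i>k\}&\text{if }w=0^k .
\end{cases}
\]
Here $m=m(w)\le k-1$ is the number of terms of $v$. In the first case, $O_i(w)$ says that $w$ occurs in $U$ with its first $1$ at position $s_i$. Call $p(w)=\PP(O_i(w))$ the \emph{weight} of $w$. By \eqref{pi},
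\[
p(w)=\mu\,\pi(w)\quad\text{if }w\ne0^k,\qquad p(0^k)=c_k\le\mu\,\pi(0^k).
\]
Let $p_{k,1}\le\dots\le p_{k,2^k}$ be the weights of the words of length $k$, and define
\begin{equation}\label{tk}
t_k=\max_{1\le i\le2^k}\frac{\log(1+i)}{p_{k,i}} .
\end{equation}

\begin{Lem}\label{hit}
For every nonempty word $w$ and all $j,k,N\ge1$:
\begin{enumerate}
\item $t_k\ge2^k\log2/\mu$ and $t_{k+j}\ge2^{j-1}t_k$;
\item the probability that $w$ occurs at none of $N$ given consecutive indices is at most $2e^{-Np(w)/C}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The weights of length $k$ sum to at most $\mu$, so $p_{k,1}\le\mu2^{-k}$. Next, $p(w)=p(w0)+p(w1)$ if $w$ contains a $1$, and $p(0^k)=p(0^k1)$. So every word $w$ of length $k$ is a prefix of a word of length $k+j$ and weight at most $2^{1-j}p(w)$. Thus $p_{k+j,i}\le2^{1-j}p_{k,i}$ for $i\le2^k$, which proves the first point.

The second point is clear for $w=0^k$. Otherwise put $p=p(w)$ and $m=m(w)$. For $1\le d\le m+1$, the event $O_{i+d}(w)$ prescribes the values of the $d-1$ gaps $\xi_{i+m+2},\dots,\xi_{i+m+d}$, which are independent of $O_i(w)$. So $\PP(O_i(w)\cap O_{i+d}(w))\le p\,\theta^{d-1}$. For $d>m+1$ the two events are independent.

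The number $X$ of occurrences at $\lceil1/p\rceil$ consecutive indices therefore satisfies $\EE X\ge1$ and $\EE X^2\le(\EE X)^2+C\,\EE X$. Hence $\PP(X>0)\ge1/C$. Since $p\le\theta^m$, the variable $X$ involves at most $\lceil1/p\rceil+m+1\le C/p$ consecutive gaps. We conclude by using independent stretches of this length.
\end{proof}

Let $N_k$ (respectively $N_k'$) be the least $N$ such that every word of length $k$ occurs at one index (respectively two indices) at least in $[1,N]$.

\begin{Prop}\label{cover}
For all $k\ge1$ and $x\ge1$,
\[
\PP(N'_k>xt_k)\le Ce^{-x/C},\qquad\PP(N_k\le t_k/x)\le Cx^{-1/2}.
\]
\end{Prop}

\begin{proof}
We may assume that $x$ is large. Apply Lemma~\ref{hit} to two disjoint ranges of $\lfloor xt_k/2\rfloor$ indices. Since $t_kp_{k,i}\ge\log(1+i)$, we get $\PP(N_k'>xt_k)\le4\sum_{i\ge1}(1+i)^{-x/C}$. This gives the first bound.

For the second, let $K$ attain the maximum in \eqref{tk} and put $p=p_{k,K}$, so that $t_kp=\log(1+K)$. Looking at the lightest word alone, we get $\PP(N_k\le t_k/x)\le\log(1+K)/x$. This suffices when $K\le x^4$. It remains to prove that, for large $K$,
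\begin{equation}\label{goal}
\PP(N_k\le t_k/100)\le CK^{-1/8}.
\end{equation}
Note that $K\le2^k$, so $k$ is large too, and that $p\le Ck2^{-k}$ by Lemma~\ref{hit}.

\medskip\noindent\emph{Step 1: choice of the words.} Let $\cA=\{0\}\cup\{a\ge1:c_a\le c_{a-1}/2\}$. From one element of $\cA$ to the next, $c$ is at least halved. Hence
\begin{equation}\label{steep}
\sum_{a'\in\cA,\ a'>a}c_{a'}\le c_a\qquad(a\in\cA).
\end{equation}
Call a word $0^a1u$ \emph{good} if $a\in\cA$. If $a\notin\cA$, then $\rho_a<c_a$, so the good word $10^{a-1}1u$ is lighter than $0^a1u$. This correspondence is injective and preserves length. There are thus at least $(K-1)/2$ good words of length $k$ and weight at most $p$. Let $\cW$ be a set of $L=\lceil K^{1/4}\rceil$ of them, and put $Y_i=\sum_{w\in\cW}\ind_{O_i(w)}$.

\medskip\noindent\emph{Step 2: clusters.} We show that for $d\ge1$,
\begin{equation}\label{YY}
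\EE Y_i^2\le3Lp,\qquad\EE[Y_iY_{i+d}]\le(Lp)^2+Lp\min(2,L\theta^{d-1}).
\end{equation}
For each $a$, at most one word of length $k$ beginning with $0^a1$ occurs at index $i$, and this requires $\xi_i>a$. If $w$ begins with $0^a1$ and $a'>a$, then $\PP(O_i(w),\ \xi_i>a')=p(w)c_{a'}/c_a$. Together with \eqref{steep}, this gives the first inequality.

For the second, the words with $m(w)<d-1$ contribute to $Y_i$ a variable that is independent of $Y_{i+d}$. They account for the term $(Lp)^2$. Let $\tilde Y_i$ be the contribution of the other words. Each of them prescribes $\xi_{i+1},\dots,\xi_{i+d-1}$, so $\EE[\tilde Y_i\mid\xi^{(i+d)}]\le L\theta^{d-1}$. Moreover $\tilde Y_i\le\#\{a\in\cA:a<\xi_i\}$, and this bound is independent of $\xi^{(i+d)}$ and has mean at most $2$ by \eqref{steep}. This proves \eqref{YY}.

\medskip\noindent\emph{Step 3: independent blocks.} Put $\Delta=\lceil2^{k/2}\rceil$ and $J=\lceil t_k/(100\Delta)\rceil$. For large $k$ we have
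\[
\Delta Lp\le\tfrac12,\qquad J\Delta p\le\tfrac1{50}\log(1+K).
\]
Cut the indices $1,\dots,J\Delta$ into $J$ blocks of length $\Delta$. Call an occurrence \emph{inner} if its index is not among the last $k$ of its block. Inner occurrences in different blocks are independent. The probability that some word of $\cW$ has a non-inner occurrence is at most
\begin{equation}\label{noninner}
JkLp\le Ck^22^{-k/4}\le CK^{-1/8}.
\end{equation}

Let $r_w$ be the probability that $w$ has an inner occurrence in a given block, and $r_{ww'}$ the probability that both $w$ and $w'$ have one. Then $r_{ww'}\le r_w\le\Delta p\le1/2$, and \eqref{YY} gives
\[
\sum_{w,w'\in\cW}r_{ww'}\le\EE(Y_1+\dots+Y_\Delta)^2\le C\Delta Lp\log(2L).
\]
Let $V$ be the sum of $(1-r_w)^{-J}$ over the words $w\in\cW$ that have no inner occurrence in any block. Then $\EE V=L$. With $u=4J\Delta p\le\frac2{25}\log(1+K)$,
\[
\EE V^2=\sum_{w,w'}\Big(1+\frac{r_{ww'}-r_wr_{w'}}{(1-r_w)(1-r_{w'})}\Big)^J
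\le\sum_{w,w'}e^{4Jr_{ww'}}\le L^2+4Je^u\sum_{w,w'}r_{ww'}.
\]
By Chebyshev's inequality, $\PP(V=0)\le Cue^u\log(2L)/L\le CK^{-1/8}$. If $V>0$ and no word of $\cW$ has a non-inner occurrence, then $N_k>J\Delta\ge t_k/100$. With \eqref{noninner}, this proves \eqref{goal}.
\end{proof}

\section{Height and saturation level}\label{secTrie}

\subsection{Suffix tries}

For $n\ge2$, let $\cT_n$ be the trie of the first $n$ suffixes of $U$. A finite word is an internal node of $\cT_n$ exactly when it has two occurrences in $U$ that start at positions at most $n$. These occurrences may overlap, and may end after position $n$. As in \cite{CCPP}, $H_n$ is the largest length of an internal node, and $\ell_n$ is the largest $k$ such that all $2^k$ words of length $k$ are internal nodes.

If $\rho_j=0$ for some $j$, the word $10^{j-1}1$ never occurs and $\ell_n\le j$. So the assumption of Section~\ref{ssCover} only excludes a bounded saturation level.

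\subsection{Duality}

For $k\ge1$, define the \emph{reaching time} and the \emph{filling time} of depth $k$ by
\[
R_k=\min\{n:H_n\ge k\},\qquad F_k=\min\{n:\ell_n\ge k\}.
\]
Then $H_n\ge k$ if and only if $R_k\le n$, and $\ell_n\ge k$ if and only if $F_k\le n$. The following lemma converts gaps into letters.

\begin{Lem}\label{transfer}
The following inequalities hold.
\begin{enumerate}
\item If $s_N\le n$, then $H_n\ge\max(G_N,M_N-2)$.
\item If $s_N\ge n+D$, in particular if $N\ge n$, then $H_n\le D+\max(G_N,M_N-1)$.
\item If all $\rho_j$ are positive, then $F_k\le s_{N_k'}$. If moreover $D\le k$, then $F_k\ge N_k$.
\end{enumerate}
\end{Lem}

\begin{proof}
A pair $i<j\le N$ gives a word of length $\Lambda(\xi^{(i)},\xi^{(j)})$ with two occurrences starting no later than $s_N$. A gap $\xi_i\ge3$ contains two occurrences of $0^{\xi_i-2}$. This proves the first point.

For the second, suppose $H_n>D$ and delete the first $D$ letters of a deepest internal node. The remaining word $w$ has two occurrences starting in $(s_0,s_N]$. If $w$ contains no $1$, then $|w|\le M_N-1$. Otherwise the first $1$'s of the two occurrences are at $s_i$ and $s_j$ with $1\le i<j\le N$, and $|w|\le\Lambda(\xi^{(i)},\xi^{(j)})$.

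For the third, an occurrence at index $i$ starts in $(s_{i-1},s_i]$, which gives $F_k\le s_{N_k'}$. Conversely, if $D\le k$, a word of length $k$ has at most one occurrence starting in $[1,s_0]$. If it is an internal node of $\cT_n$, it therefore occurs at an index $i\ge1$ with $i\le s_{i-1}<n$.
\end{proof}

\subsection{General combs}

Say that positive random variables $X_k$ are \emph{of order} $a_k$ if
\[
\lim_{x\to\infty}\ \sup_{k\ge1}\ \PP\big(X_k/a_k\notin[1/x,x]\big)=0 .
\]
Recall $\lambda_k$ from \eqref{lambda} and $t_k$ from \eqref{tk}. With $t_0=0$, define for $t\ge1$
\[
\varphi(t)=\max\{k:\lambda_k\ge t^{-2}\},\qquad\kappa(t)=\max\{k\ge0:t_k\le t\}.
\]

\begin{Th}[Height of an arbitrary comb]\label{thH}
For every comb, $R_k$ is of order $\lambda_k^{-1/2}$. Consequently,
\[
\lim_{x\to\infty}\ \inf_{n\ge x}\ \PP\big(\varphi(n/x)\le H_n\le\varphi(xn)\big)=1 .
\]
Moreover, for every $\eps>0$, almost surely for all large $n$,
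\[
\varphi\Big(\frac{n}{C\log\log n}\Big)\le H_n\le\varphi\big(n(\log n)^{1+\eps}\big).
\]
\end{Th}

\begin{Th}[Saturation level of an arbitrary comb]\label{thS}
For every comb whose $\rho_j$ are all positive, $F_k$ is of order $t_k$. The sequence $(\ell_n-\kappa(n))_n$ is tight, and almost surely
\[
\ell_n=\kappa(n)+O\big(\log\kappa(n)\big).
\]
\end{Th}

These theorems decide which combs give logarithmic tries. Put
\[
h_2=\sup\Big\{h\ge0:\sum_{j\ge1}\rho_j^2e^{hj}\le1\Big\}\in[0,\infty),\qquad
h_+=\sup_{j\ge1}\frac1j\log\frac1{\rho_j}\in(0,\infty].
\]

\begin{Cor}\label{corLog}
For every comb, almost surely,
\[
\frac{H_n}{\log n}\longrightarrow\frac2{h_2}\in(0,\infty],\qquad
\frac{\ell_n}{\log n}\longrightarrow\frac1{h_+}\in[0,\infty).
\]
So $H_n=O(\log n)$ if and only if $\limsup c_j^{1/j}<1$, and $\ell_n=o(\log n)$ if and only if $\inf_j\rho_j^{1/j}=0$.
\end{Cor}

Under mixing assumptions, limits of this form are known \cite{Szp,Sha}. No such assumption is made here.

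\subsection{Logarithmic comb and factorial comb}

The law $g$, whose tail is $c_k^2$, is \emph{subexponential} if all $c_k$ are positive and $\PP(\eta_1+\eta_2>k)\sim2c_k^2$ for independent $\eta_1,\eta_2$ with law $g$. This is the case when $c_k$ is regularly varying, and when $c_k=e^{-k^\gamma}$ with $0<\gamma<1$ \cite{EKM}.

\begin{Th}[Height of subexponential combs]\label{thLog}
If $g$ is subexponential, then $c_k^2\le\lambda_k\le Cc_k^2$ and
\[
\sup_{k\ge0}\big|\PP(H_n\le k)-e^{-nc_k/\mu}\big|\longrightarrow0\qquad(n\to\infty).
\]
For every nondecreasing sequence $(k_n)$ of positive integers, the event $\{H_n\ge k_n$ infinitely often$\}$ has probability $0$ if $\sum_nc_{k_n}<\infty$, and probability $1$ otherwise.

In particular, for the logarithmic comb and every $x>0$,
\[
\PP\big(H_n\le xn^{1/4}\big)\longrightarrow\exp\Big(-\frac{18}{19\,x^4}\Big).
\]
\end{Th}

For the logarithmic comb, Theorems~\ref{thH} and~\ref{thLog} also show that, almost surely for large~$n$,
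\[
\frac1C\Big(\frac n{\log\log n}\Big)^{1/4}\le H_n\le n^{1/4}(\log n)^{1/4+\eps},
\]
and that the upper bound fails infinitely often for $\eps=0$. By contrast, a trie of $n$ independent words from this source has height at least $n^{1/3-o(1)}$ in probability, because $\pi(0^k)$ is of order $k^{-3}$. For $c_k=e^{-k^\gamma}$ the same theorems give $H_n\sim(\log n)^{1/\gamma}$ almost surely.

\begin{Th}[Saturation level of the factorial comb]\label{thFact}
For the factorial comb and every $x>0$,
\[
\PP\big(F_k>x\,(e-1)(k+1)!\big)\longrightarrow(1+x)e^{-x}\qquad(k\to\infty).
\]
Let $n_k=k^{-2/3}(k+1)!$. Almost surely, for all large $k$,
\[
\ell_n\in\{k-1,k\}\qquad\text{whenever }n_k\le n<n_{k+1}.
\]
In particular $\ell_n\sim\log n/\log\log n$ almost surely.
\end{Th}

\begin{Rem}
Theorem~9 in the arXiv version of \cite{CCPP} asserts that $\ell_n=o(\log n/(\log\log n)^\delta)$ for $\delta>1$. The proof given there establishes $\ell_n=O(\log n/\log\log n)$. By Theorem~\ref{thFact}, the assertion holds exactly for $\delta<1$.
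\end{Rem}

\subsection{Proofs for general combs}

We use the almost surely finite variable $\Gamma=\sup_{N\ge1}s_N/N$.

\begin{proof}[Proof of Theorem~\ref{thH}]
By \eqref{up} and $\PP(M_N>k)\le Nc_k\le N\sqrt{\lambda_k}$, we have
\begin{equation}\label{up2}
\PP\big(\max(G_N,M_N-1)\ge k\big)\le CN\sqrt{\lambda_k}.
\end{equation}
This is trivial when $N\sqrt{\lambda_k}\ge1$, and in particular when $k\le0$. Lemmas~\ref{transfer} and~\ref{elem} then give, for every integer $\delta\ge1$,
\[
\PP(R_k\le n)\le\PP(D>\delta)+C\theta^{-\delta}n\sqrt{\lambda_k}.
\]
Hence $\sup_k\PP(R_k\sqrt{\lambda_k}\le1/x)\to0$ as $x\to\infty$. In the other direction, Lemma~\ref{transfer} gives $R_k\le\Gamma\min\{N:G_N\ge k\}$, so $\sup_k\PP(R_k\sqrt{\lambda_k}>x)\to0$ by \eqref{low}. Thus $R_k$ is of order $\lambda_k^{-1/2}$. The second assertion follows by duality, with $k=\varphi(n/x)$ and $k=\varphi(xn)+1$.

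We turn to the almost sure bounds. If the constant $A$ is large enough, then \eqref{low}, \eqref{up2} and the Borel--Cantelli lemma show that, almost surely for large $j$,
\[
G_{2^j}\ge\varphi\Big(\frac{2^j}{A\log j}\Big),\qquad
\max(G_{2^j},M_{2^j}-1)\le\varphi\big(2^jj^{1+\eps/2}\big).
\]
For the lower bound on $H_n$, take the largest $j$ with $2^{j+1}\mu\le n$. Then $s_{2^j}\le n$ for large $n$, and Lemma~\ref{transfer} applies. For the upper bound, take the least $j$ with $2^j\ge n$. Apply Lemma~\ref{transfer} and the inequality $D+\varphi(t)\le\varphi(\theta^{-D}t)$, which follows from Lemma~\ref{elem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thS}]
By Lemma~\ref{transfer}, $F_k\le\Gamma N_k'$, and $F_k\ge N_k$ unless $D>k$. Since $\PP(D>k)\to0$, Proposition~\ref{cover} shows that $F_k$ is of order $t_k$. By duality, $\PP(\kappa(n/x)\le\ell_n\le\kappa(xn))\to1$ as $x\to\infty$, uniformly in $n\ge x$. Lemma~\ref{hit} gives
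\begin{equation}\label{kap}
\kappa(xt)\le\kappa(t)+2+\log_2x\qquad(x\ge1),
\end{equation}
so $\ell_n-\kappa(n)$ is tight.

Proposition~\ref{cover} and the Borel--Cantelli lemma give $t_k/k^3\le F_k\le Ct_k\log k$ almost surely for large $k$. Take $k=\ell_n$, which tends to infinity. Since $F_k\le n<F_{k+1}$, we get $t_k\le k^3n$ and $n\le Ct_{k+1}\log(k+1)$. By \eqref{kap} and $\kappa(t_{k+1})\le k+2$, it follows that $|k-\kappa(n)|=O(\log k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corLog}]
By Theorems~\ref{thH} and~\ref{thS}, it suffices to prove that $\lambda_k^{1/k}\to e^{-h_2}$ and, when all $\rho_j$ are positive, that $t_k^{1/k}\to e^{h_+}$.

Let $z_l$ be the probability that $W$ and $W'$ have a common prefix of length $l$ ending with $1$. The series $\sum_lz_lx^l=\sum_m(\sum_j\rho_j^2x^j)^m$ has radius of convergence $e^{h_2}$. Since $\lambda_k\ge Z_k\ge z_l^{\lceil k/l\rceil}$ for each $l\ge1$, we get $\liminf\lambda_k^{1/k}\ge e^{-h_2}$. This settles the case $h_2=0$. If $1<x<x'<e^{h_2}$, then $\rho_j^2\le x'^{-j}$, so $c_j^2=O(x'^{-j})$. Hence \eqref{GF} and $\sum_ag_ax^a$ converge at $x$, and \eqref{lambda} gives $\lambda_k=O(x^{-k})$.

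Next, $\log2\le t_kp_{k,1}\le k+1$. Since $c_a\ge\rho_{a+1}$, every word of length $k$ has weight at least $e^{-(k+1)h_+}$. For each $j$, a word of length $k$ beginning with $1B(j)^{\lfloor(k-1)/j\rfloor}$ has weight at most $\rho_j^{\lfloor(k-1)/j\rfloor}$. So $p_{k,1}^{1/k}\to e^{-h_+}$.
\end{proof}

For the logarithmic comb, $\rho_1=23/24$, $\rho_2=1/30$, $\rho_3=1/180$ and $\rho_j/\rho_{j+1}\le7/2$ for $j\ge3$. The supremum $h_+$ is attained at $j=3$, so $\ell_n\sim3\log n/\log180$ almost surely.

\begin{Rem}
In Theorem~\ref{thS}, tightness cannot be improved to concentration on a bounded number of consecutive values. Take $\rho_j$ proportional to $2^{-j^2}$ when $j\in\mathcal J=\{2^{2^i}:i\ge0\}$, and to $2^{-j}$ otherwise. Fix $r$, let $j\in\mathcal J$ be large, and put $k=j+1+r$. At most $(r+1)2^r$ words of length $k$ contain $10^{j-1}1$, and each has weight at least $\rho_j/C_r$. All the others have weight at least $2^{-k\sqrt j-4}$. So $t_k\le C_r'/\rho_j$. By Theorem~\ref{thS}, there is $x=x(r)$ such that $\PP(\ell_n\ge j+1+r)\ge1/2$ at $n=\lceil x/\rho_j\rceil$. At the same time, $\PP(\ell_n\le j)\ge(1-\rho_j)^n\to e^{-x}$ as $j\to\infty$ in $\mathcal J$.
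\end{Rem}

\subsection{Height for subexponential combs}

We prove Theorem~\ref{thLog}. We use the following classical facts \cite[Section 1.3 and Appendix A3]{EKM}. Subexponentiality depends only on the tail of the law near infinity. If $\eta_1,\eta_2,\dots$ are independent with the same subexponential law, then:
\begin{itemize}
\item $\PP(\eta_1>k+1)\sim\PP(\eta_1>k)$;
\item $\PP(\eta_1+\dots+\eta_m>k)\sim m\,\PP(\eta_1>k)$ for each fixed $m$;
\item for each $\eps>0$, $\PP(\eta_1+\dots+\eta_m>k)\le C_\eps(1+\eps)^m\,\PP(\eta_1>k)$ for all $m$ and $k$ (Kesten's bound).
\end{itemize}
In particular $c_{k+1}\sim c_k$.

\medskip\noindent\emph{Step 1: the size of $\lambda_k$.} Put $\eta_r=\min(\xi_r,\xi_r')$ and $\sigma=\sum_j\rho_j^2<1$. By \eqref{Lam}, $\lambda_k=\sum_{m\ge1}\PP(\tau=m,\ \eta_0+\dots+\eta_m>k)$. Given $\xi_r=\xi_r'$, the variable $\eta_r$ has the law $(\rho_j^2/\sigma)_j$. The tail of this law at $k$ is at most $\sigma^{-1}c_k\sup_{j>k}\rho_j=o(c_k^2)$. So, for some $k_0$, both this law and $g$ are stochastically dominated by the law of $\max(\eta_0,k_0)$, which is subexponential. Kesten's bound gives $\gamma<1$ such that
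\begin{equation}\label{dom}
\PP(\tau=m,\ \eta_0+\dots+\eta_m>k)\le C_\eps\sigma^{m-1}(1+\eps)^{m+1}c_k^2\le C\gamma^mc_k^2 .
\end{equation}
Hence $\lambda_k\le Cc_k^2$. The reverse bound is in Lemma~\ref{elem}.

\medskip\noindent\emph{Step 2: a long match needs a long gap.} We show that
\begin{equation}\label{trunc}
\PP(M_N\le k,\ G_N\ge k)\to0\qquad\text{if }k\to\infty\text{ and }Nc_k\text{ stays bounded.}
\end{equation}
Let $\tilde\lambda_k$ be the quantity \eqref{lambda} for the comb whose gaps are conditioned to be at most $k$. Then
\[
\tilde\lambda_k\le\sum_{m\ge1}(1-c_k)^{-2(m+1)}\,\PP\Big(\tau=m,\ \sum_{r=0}^m\eta_r>k,\ \max_{r\le m}\eta_r\le k\Big).
\]
For fixed $m$, the sum and the maximum of $\eta_0,\dots,\eta_m$ both exceed $k$ with probability $\sim(m+1)c_k^2$. So each term is $o(c_k^2)$. By \eqref{dom} and dominated convergence, $\tilde\lambda_k=o(c_k^2)$.

The event $\{G_N\ge k\}$ depends only on $\xi_1,\dots,\xi_{N+k}$. Apply \eqref{up} to the conditioned comb, whose parameter $\theta$ stays away from $1$. This gives $\PP(G_N\ge k\mid M_{N+k}\le k)\to0$. Finally $\PP(M_N\le k<M_{N+k})\le kc_k\to0$, and \eqref{trunc} follows.

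\medskip\noindent\emph{Step 3: the limit law.} By passing to subsequences, it suffices to show that $\PP(H_n\le k)\to e^{-x/\mu}$ whenever $k=k(n)$ satisfies $nc_k\to x\in[0,\infty]$. Let $N^\pm=\lfloor(1\pm\eps)n/\mu\rfloor$. With probability tending to $1$, we have $s_{N^-}\le n$ and $s_{N^+}\ge n+D$. By Lemma~\ref{transfer},
\[
\PP(H_n\le k)\le(1-c_{k+2})^{N^-}+o(1).
\]
This settles the case $x=\infty$, since $\inf_kc_{k+2}/c_k>0$. If $x<\infty$, then $k\to\infty$. Lemma~\ref{transfer} and \eqref{trunc} give, for every fixed $\delta$,
\[
\PP(H_n\le k)\ge(1-c_{k-\delta})^{N^+}-\PP(D>\delta)-o(1).
\]
Let $n\to\infty$, then $\eps\to0$ and $\delta\to\infty$. For the logarithmic comb, $c_k\sim k^{-4}$ and $\mu=19/18$, which gives the Fr\'echet limit.

\medskip\noindent\emph{Step 4: the integral test.} Suppose $\sum_nc_{k_n}<\infty$, so that $\sum_j2^jc_{k_{2^j}}<\infty$. By Lemma~\ref{transfer}, \eqref{up2}, Lemma~\ref{elem} and Step~1,
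\[
\PP\big(D\le\delta,\ H_{2^{j+1}}\ge k_{2^j}\big)\le C\theta^{-\delta}2^jc_{k_{2^j}} .
\]
The Borel--Cantelli lemma, applied for each $\delta$, shows that $H_n<k_n$ almost surely for large $n$.

Suppose $\sum_nc_{k_n}=\infty$, and fix an integer $A>\mu$. By monotonicity, $\sum_ic_{k_{Ai}+1}=\infty$. Since the gaps are independent, almost surely $\xi_i\ge k_{Ai}+2$ for infinitely many $i$. For large $i$ we have $s_i\le Ai$, and then Lemma~\ref{transfer} gives $H_{Ai}\ge k_{Ai}$ for these $i$. \qed

\subsection{Saturation level for the factorial comb}

We prove Theorem~\ref{thFact} by showing that $0^k$ is the last word of length $k$ to become an internal node.

\medskip\noindent\emph{Step 1: the other words.} For $w\ne0^k$ of length $k$, we claim that
\begin{equation}\label{wfact}
p(w)\ge\frac1{k!},\qquad\text{and}\qquad p(w)\ge\frac k{2\cdot k!}\quad\text{unless }w\in\{10^{k-1},0^{k-1}1\}.
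\end{equation}
If $w=0^a10^b$, then $p(w)=\binom{k+1}{a+1}/(k+1)!$ and the claim is clear. Otherwise $k\ge2$ and $w=0^a1B(v)0^b$ with $v$ nonempty. Remove from $v$ one term $j$, where $1\le j\le k-1$. By induction on $k$,
\[
p(w)\ge\frac{\rho_j}{(k-j)!}=\frac j{j+1}\binom kj\frac1{k!}\ge\frac k{2\cdot k!}\ge\frac1{k!}.
\]

Let $N=\lceil k^{1/6}k!\rceil$. By \eqref{wfact} and Lemma~\ref{hit}, the probability that some word $w\ne0^k$ of length $k$ fails to occur at two indices in $[1,2N]$ is at most
\[
8e^{-k^{1/6}/C}+2^{k+2}e^{-k^{7/6}/C},
\]
which is summable. Since $N=o(n_k)$, almost surely for large $k$ all these words are internal nodes before time $n_k$.

\medskip\noindent\emph{Step 2: the word $0^k$.} Let $T_k$ be the starting position of the second occurrence of $0^k$. Let $I'$ be the second index $i\ge1$ with $\xi_i>k$, let $I''$ be the first with $\xi_i>k+1$, and put $I=\min(I',I'')$. When $D\le k$,
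\[
I\le s_{I-1}<T_k\le s_I .
\]
We have $n_kc_k=k^{-2/3}$ and $n_{k+1}c_k\ge k^{1/3}$. Therefore
\[
\PP(I\le n_k)\le(n_kc_k)^2+n_kc_{k+1}=O(k^{-4/3}),\qquad
\PP\Big(I'>\frac{n_{k+1}}{2\mu}\Big)\le Ce^{-k^{1/3}/C}.
\]
Both bounds are summable, and $s_i/i\to\mu$. With Step~1, almost surely for large $k$,
\[
F_k=T_k\qquad\text{and}\qquad n_k<F_k\le n_{k+1}.
\]
If $n_k\le n<n_{k+1}$, then $F_{k-1}\le n<F_{k+1}$, that is, $\ell_n\in\{k-1,k\}$. Since $\log n_k\sim k\log k$, this gives $\ell_n\sim\log n/\log\log n$.

Finally, $I'$ is the sum of two independent geometric variables with parameter $c_k$. So $c_kI'$ converges in law to the sum of two independent standard exponential variables. Moreover $\PP(I\ne I')\le c_{k+1}/c_k\to0$, and $T_k/I\to\mu=e-1$ almost surely. Hence $F_k/((e-1)(k+1)!)$ has the same limit law, whose tail is $(1+x)e^{-x}$. \qed

\end{document}
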